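\documentclass[smallcondensed]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\guu}{g_{\uparrow\uparrow}}
\newcommand{\gdd}{g_{\downarrow\downarrow}}
\newcommand{\gud}{g_{\uparrow\downarrow}}

\begin{document}

\title{Asymptotically perfect transfer of the minority component in a strongly repulsive one-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Asymptotically perfect transfer of the minority component}
\institute{}
\maketitle

\begin{abstract}
We study the spin chain of a strongly repulsive two-component Bose gas in a flat box. We prove that the whole minority population can be carried from one wall to the other with a many-body fidelity that tends to one as the system grows. The interspecies coupling is set to the arithmetic mean of the two intraspecies couplings, and the trap is not engineered. For $n$ minority atoms out of $N$, a suitable interaction ratio gives an infidelity $O(N^2\ln^3\!N/n^3)$ in a time polynomial in $N$, so the minority fraction may tend to zero. We also find the effective Hamiltonian of the packet and the limiting shape of its arrival peak, and we show that a small detuning locks it to the wall.
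\end{abstract}

\section{Introduction}\label{intro}

Experiments with cold atoms can now assemble short spin chains in a single trap \cite{murmann} and follow the motion of bound magnons in a lattice \cite{fukuhara}. At strong repulsion, a one-dimensional mixture is itself a spin chain, with couplings fixed by the trap and the scattering lengths \cite{volosniev1,deuretz,cui}. Using this description, Barfknecht, Foerster and Zinner \cite{bfz} found numerically that two or three minority bosons out of seven cross a box as one packet when $\gdd:\gud:\guu=1:3:5$. They proposed such mixtures for the transfer of spin packets. It was left open what distinguishes this ratio, and how well a large packet can be transferred.

Much is known about the transfer of a single excitation. It is perfect with engineered couplings \cite{christandl}, which can be produced by shaping the trap \cite{volosniev2,loft}. It is also very good in almost uniform chains when the momentum is concentrated, with width of order $N^{-1/3}$, at an inflection point of the dispersion \cite{osborne,apollaro}. For several excitations, there are schemes based on weakly coupled end blocks \cite{chetcuti} and on numerically designed couplings \cite{yue}. Bound clusters tend to lock to the edge \cite{haque,alba}. Compagno et al.\ \cite{compagno} used a perturbative effective theory to unlock and transfer clusters of a few bosons by modifying the ends of a lattice. The closest rigorous result is that of Nachtergaele and Starr \cite{ns}. They proved that an XXZ chain with special boundary fields has an isolated, exponentially narrow band of droplet states, without resolving the motion inside that band. The band of the infinite chain is known from the Bethe ansatz \cite{nss,fs}.

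Here we observe that the mixture realizes the chain of Ref.~\cite{ns} exactly when its three couplings are in arithmetic progression, as $1:3:5$ are. We derive the dynamics inside the band, including the effect of the walls, with error bounds that remain useful when the couplings are nearly equal. In that regime the walls shape the packet so that it hardly disperses. Our main result, Theorem~\ref{thm:transfer} and Corollary~\ref{cor}, is a transfer fidelity that tends to one whenever $n\gg N^{2/3}\ln N$. Theorem~\ref{thm:ramp} extends this to the sharply ordered states used in Ref.~\cite{bfz}. We know of no earlier proof that a bound cluster of growing size can cross a chain with uniform exchange with fidelity tending to one in polynomial time.

\section{Hamiltonian}\label{sec:ham}

We take $n=N_\downarrow$ minority atoms and $M=N_\uparrow\ge n$ majority atoms in an infinite square well, with $N=n+M$ and $\hbar=1$. To first order in the inverse couplings, and up to a constant, the Hamiltonian is \cite{cui,bfz}
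\begin{equation}\label{HS}
H_S=-\alpha\sum_{i=1}^{N-1}\left(\frac{P^{i,i+1}_{1,1}}{\guu}+\frac{P^{i,i+1}_{1,-1}}{\gdd}+\frac{P^{i,i+1}_{1,0}}{\gud}\right).
\end{equation}
Here $\alpha>0$, and the three operators project on $\ket{\uparrow\uparrow}$, $\ket{\downarrow\downarrow}$ and $(\ket{\uparrow\downarrow}+\ket{\downarrow\uparrow})/\sqrt2$. All our results are statements about Eq.~\eqref{HS}.

We use the standard gap coordinates $y=(y_0,\dots,y_n)$, with $\sum_jy_j=M$. The number $y_j$ counts the majority atoms between the $j$th and $(j+1)$th minority atoms, while $y_0$ and $y_n$ count those next to the walls. Define $(\phi_j\psi)(y)=\psi(y+e_j)$, which removes one atom from gap $j$. Then $\|\phi_j\|\le1$, and $\chi_j=\phi_j^\dagger\phi_j$ projects on $y_j>0$.

An ordering has $M-\sum_{j=0}^n\chi_j$ bonds of type $\uparrow\uparrow$ and $n-1-\sum_{j=1}^{n-1}\chi_j$ bonds of type $\downarrow\downarrow$, and the rest are mixed. Assume that $1/\guu+1/\gdd>2/\gud$, which is the easy-axis regime, and define $q\in(0,1)$ and $\delta$ by
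\begin{equation}
q+\frac1q=\frac{2\gud}{\guu}+\frac{2\gud}{\gdd}-2,\qquad
\delta=q\left(\frac{2\gud}{\guu}-1-q\right).
\end{equation}
Counting bonds gives $H_S=JH+\text{const}$, where $J=\alpha/(2q\gud)$ and
\begin{equation}\label{H}
H=(q^2+\delta)(\chi_0+\chi_n)+(1+q^2)\sum_{j=1}^{n-1}\chi_j
-q\sum_{j=1}^n\left(\phi_{j-1}^\dagger\phi_j+\phi_j^\dagger\phi_{j-1}\right).
\end{equation}
We measure time in units of $1/J$.

The numbers $2\gud/\guu-1$ and $2\gud/\gdd-1$ add up to $q+1/q$. For $\gdd<\guu$, the first one therefore equals $q$ exactly when their product is one. It follows that
\begin{equation}\label{mean}
\delta=0\quad\Longleftrightarrow\quad \gud=\frac{\guu+\gdd}{2}.
\end{equation}
In this case $q=\gdd/\guu$ and $J=\alpha/[(1+q)\gdd]$. Up to a scale and a shift, $H$ is then the droplet Hamiltonian of Ref.~\cite{ns}, in which a large droplet has the same energy at the wall as in the bulk. The ratio $1:3:5$ corresponds to $q=1/5$.

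We will use the abbreviations
\begin{equation}
p=q^2,\qquad \gamma=(1-q)^2,\qquad
\epsilon=\frac{(1-p)\,q^n}{1-q^{2n}},\qquad \rho=\frac{q^{n-2}}{1-q}.
\end{equation}
Until Proposition~\ref{prop:lock} we assume that
\begin{equation}\label{assume}
\delta=0,\qquad \rho\le10^{-3}.
\end{equation}
This implies $n\ge3$ and $q^n\le\rho$. It also implies $1-q\ge1/n$, since otherwise $q^{n-2}>1/e$. The constants denoted by $C$, and those implied by $O(\cdot)$, are absolute: they do not depend on $n$, $M$, $q$ or time.

\section{Spatial distributions}\label{sec:space}

We first describe a packet at rest against a wall. Write $|A|^2=A^\dagger A$. A field on the first site that attracts the minority turns $H$ into
\begin{equation}
H+(1-p)\chi_0=\sum_{j=0}^{n-1}|\phi_j-q\phi_{j+1}|^2 .
\end{equation}
The unique normalized ground state of this operator is the kink state \cite{asw,gw}
\begin{equation}\label{L}
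\ket L\propto\sum_y q^{X(y)}\ket y,\qquad X(y)=\sum_j(n-j)y_j ,
\end{equation}
where $X$ counts the pairs with a majority atom to the left of a minority atom. We denote its mirror image by $\ket R$. The norms of such states are given by the Gaussian binomial formula,
\begin{equation}\label{Z}
Z_{m,k}(q)=\sum_{y_0+\dots+y_k=m}q^{2\sum_jjy_j}=\prod_{j=1}^k\frac{1-q^{2(m+j)}}{1-q^{2j}} .
\end{equation}
Since $1-q^{2j}\ge jq^{j-1}(1-q^2)$, we have
\begin{equation}\label{dZ}
0\le\frac{d\ln Z_{m,k}}{dq}\le\sum_{j\ge1}\frac{2jq^{2j-1}}{1-q^{2j}}\le\frac1{(1-q)^2}.
\end{equation}
In particular $\bra LX\ket L\le1/\gamma$. If $k$ minority atoms lie beyond site $n$, then $X\ge k^2$. On average, at most $1/(1-q)$ minority atoms of $\ket L$ are thus outside the first $n$ sites.

To place the packet elsewhere, we join a kink to an antikink, following Ref.~\cite{ns}. Let $r=\lfloor(n-1)/2\rfloor$, $r'=n-1-r$, and $K=K_1+K_2$ with
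\begin{equation}
K_1=\sum_{j=1}^r|\phi_j-q\phi_{j-1}|^2,\qquad
K_2=\sum_{j=r+1}^{n-1}|\phi_j-q\phi_{j+1}|^2 .
\end{equation}
We need a theorem of Koma and Nachtergaele \cite[Sect.~2 and Prop.~2]{kn}. On an open chain, the sum over bonds of the projectors on $q\ket{\uparrow\downarrow}-\ket{\downarrow\uparrow}$ has one zero mode for each magnetization, and its other eigenvalues are at least $1-2q/(1+q^2)$.

The operator $K$ conserves $m=y_0+\dots+y_r$. At fixed $m$, $K_1$ is $1+q^2$ times this sum on $m+r$ sites, and $K_2$ is its mirror image on $M-m+r'$ other sites. Hence
\begin{equation}\label{Kgap}
K\ge\gamma(1-P_0),
\end{equation}
where $P_0$ projects on the $M+1$ orthonormal states
\begin{equation}\label{m}
\ket m=\frac1{\sqrt{Z_{m,r}Z_{M-m,r'}}}\sum_{y:\;y_0+\dots+y_r=m}\;
\prod_{j\le r}q^{jy_j}\prod_{j>r}q^{(n-j)y_j}\,\ket y ,
\end{equation}
with $m=0,\dots,M$. The state $\ket m$ is a packet with $m$ majority atoms on its left. From Eq.~\eqref{Z},
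\[
\langle0|L\rangle^2=\frac{Z_{M,r'}}{Z_{M,n}}\ge1-\frac{p^{r'+1}}{1-p}\ge1-\rho .
\]
The same holds for $\langle M|R\rangle^2$ with $r$ in place of $r'$, because $2r+2\ge n$. Therefore
\begin{equation}\label{LR}
\big\|\ket L-\ket0\big\|\le\sqrt{2\rho},\qquad \big\|\ket R-\ket M\big\|\le\sqrt{2\rho}.
\end{equation}

The states $\ket m$ solve the eigenvalue equation of $H$ only to order $q^{n/2}$, while the packet moves on the much smaller energy scale $q^n$. The following lemma gives a nearby space on which the action of $H$ is known exactly.

\begin{lemma}\label{lem}
Let
\begin{equation}\label{V}
V=-\epsilon\left[\phi_0^\dagger\phi_n+\phi_n^\dagger\phi_0-q^n(\chi_0+\chi_n)\right],
\qquad H_0=H-V,
\end{equation}
and let $P$ project on the kernel of $H_0$. Then $P$ has rank $M+1$, and
\begin{equation}
H_0\ge\frac\gamma5(1-P),\qquad \|P-P_0\|\le\sqrt{5\rho},\qquad
\|V\|\le\min(3\epsilon,\,5\rho\gamma).
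\end{equation}
\end{lemma}

\begin{proof}
The last bound follows from $\|V\|\le2\epsilon(1+q^n)$ and $(1-q)q^n\le\rho\gamma$.

Let $\mathcal K$ be the space of states $\psi$ for which there are vectors $\xi,\zeta$ with
\[
\phi_j\psi=q^j\xi+q^{n-j}\zeta,\qquad j=0,\dots,n .
\]
It contains $\psi(y)=\prod_jv_j^{y_j}$ for every sequence $v_j=aq^j+bq^{n-j}$. On the orderings $(m,0,\dots,0,M-m)$ these functions take the values $v_0^mv_n^{M-m}$, with $v_0,v_n$ arbitrary. Hence $\dim\mathcal K\ge M+1$.

For a unit vector $\psi\in\mathcal K$, the equations with $j=0$ and $j=n$ give
\[
\xi=\frac{(\phi_0-q^n\phi_n)\psi}{1-q^{2n}},\qquad
\zeta=\frac{(\phi_n-q^n\phi_0)\psi}{1-q^{2n}},\qquad
\|\xi\|,\|\zeta\|\le\frac1{1-q^n}.
\]
In $H\psi$, each interior $\phi_j^\dagger$ acts on $[(1+q^2)\phi_j-q\phi_{j-1}-q\phi_{j+1}]\psi=0$. Only the end terms remain:
\begin{equation}\label{exact}
H\psi=-(1-p)q^n\left(\phi_0^\dagger\zeta+\phi_n^\dagger\xi\right)=V\psi .
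\end{equation}
Thus $H_0$ vanishes on $\mathcal K$. Moreover,
\[
(\phi_j-q\phi_{j-1})\psi=(1-p)q^{n-j}\zeta,\qquad
(\phi_j-q\phi_{j+1})\psi=(1-p)q^j\xi .
\]
Summing the squared norms gives $\langle\psi,K\psi\rangle\le2(1-p)q^n/(1-q^n)^2\le5\rho\gamma$. By Eq.~\eqref{Kgap}, $\|(1-P_0)\psi\|\le\sqrt{5\rho}<1$. So $P_0$ is injective on $\mathcal K$, and $\dim\mathcal K=M+1$.

It remains to prove the gap. We have
\begin{equation}\label{HK}
H-K=q^2(\chi_r+\chi_{r+1})-q\left(\phi_r^\dagger\phi_{r+1}+\phi_{r+1}^\dagger\phi_r\right)
\ge-q(1-q)(\chi_r+\chi_{r+1}).
\end{equation}
Write $\phi_r=q^r\phi_0+\sum_{j=1}^rq^{r-j}(\phi_j-q\phi_{j-1})$. The Cauchy--Schwarz inequality and $(a+b)^2\le3a^2+\frac32b^2$ give
\[
\chi_r\le3q^{2r}+\frac{3K_1}{2(1-q^2)},\qquad\text{and likewise}\qquad
\chi_{r+1}\le3q^{2r'}+\frac{3K_2}{2(1-q^2)} .
\]
Since $q/(1+q)\le1/2$ and $2r'\ge2r\ge n-2$, we obtain $H\ge K/4-6\rho\gamma$, and hence $H_0\ge K/4-11\rho\gamma$. By Eq.~\eqref{Kgap} and the min-max principle, $H_0$ has at most $M+1$ eigenvalues below $\gamma/5$. These are the zeros belonging to $\mathcal K$, so $\ker H_0=\mathcal K$. Finally, projectors of equal rank satisfy $\|P-P_0\|=\|(1-P_0)P\|$.\qed
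\end{proof}

We denote by $S$ the inverse of $H_0$ on the range of $1-P$, extended by zero. Thus $H_0S=1-P$ and $\|S\|\le5/\gamma$.

\section{Dynamics}\label{sec:dyn}

We now reduce the motion of the packet to a hopping problem. Define
\begin{equation}\label{T}
T=\sum_{m=1}^Mb_m\big(\ket m\bra{m-1}+\ket{m-1}\bra m\big),\qquad
b_m=\sqrt{(1-p^m)(1-p^{M+1-m})}.
\end{equation}
We will often use Duhamel's estimate: a trial state $\Psi(t)$ differs from the exact solution with the same initial value by at most $\int\|i\dot\Psi-H\Psi\|\,dt$.

\begin{theorem}\label{thm:eff}
Under assumption \eqref{assume}, every unit vector $\psi$ in the span of the states $\ket m$ satisfies, for all $t$,
\begin{equation}
\big\|e^{-iHt}\psi-e^{i\epsilon tT}\psi\big\|\le C\sqrt\rho\,(1+\epsilon|t|).
\end{equation}
\end{theorem}

\begin{proof}
Put $\psi_t=e^{-iPVPt}P\psi$ and $\Psi=(1-SV)\psi_t$. Then
\[
i\dot\Psi-H\Psi=(VSV-SVPV)\psi_t ,
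\]
which has norm at most $C\rho\epsilon$ by Lemma~\ref{lem}. We also have $\|SV\|\le C\rho$ and $\|\psi-P\psi\|\le C\sqrt\rho$. So the claimed bound holds with $PVP$ in place of $-\epsilon T$.

The operator $\phi_0$ maps the unnormalized sum in Eq.~\eqref{m} with labels $(m,M)$ to the one with labels $(m-1,M-1)$. Similarly, $\phi_n$ maps it to the one with labels $(m,M-1)$. Since $Z_{m-1,k}/Z_{m,k}=(1-p^m)/(1-p^{m+k})$, the only nonzero elements of $P_0\phi_n^\dagger\phi_0P_0$ are
\[
\bra{m-1}\phi_n^\dagger\phi_0\ket m=\frac{b_m}{\sqrt{(1-p^{m+r})(1-p^{M+1-m+r'})}}=b_m+O(q^n).
\]
Hence $\|P_0VP_0+\epsilon T\|\le C\epsilon\rho$, and by Lemma~\ref{lem} $\|PVP+\epsilon T\|\le C\epsilon\sqrt\rho$. One more use of Duhamel's estimate completes the proof.\qed
\end{proof}

The majority atoms therefore tunnel one at a time through the packet. The operator $T$ is the two-site version of the $q$-boson hopping model \cite{bik}. The picture of a minority domain as a movable Josephson barrier was developed for weakly interacting mixtures in Ref.~\cite{bresolin}.

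Theorem~\ref{thm:eff} describes, for large packets, the overlaps studied in Ref.~\cite{bfz}. Let $\ket{s_m}=\ket{\uparrow^m\downarrow^n\uparrow^{M-m}}$. Then $P_0\ket{s_m}=z_m\ket m$, where $z_m$ is the prefactor in Eq.~\eqref{m}. By Eq.~\eqref{Z}, $1-z_0^2\le p/(1-p)$ and $1-z_m^2\le2p/(1-p)$. Splitting both states with $P_0$ gives
\begin{equation}
\left|\bra{s_m}e^{-iHt}\ket{s_0}-z_mz_0\bra me^{i\epsilon tT}\ket0\right|
\le\frac{\sqrt2\,p}{1-p}+C\sqrt\rho\,(1+\epsilon|t|).
\end{equation}
For the ratio $1:3:5$ this applies to all $n\ge7$, and the first term on the right is below $0.06$.

We now turn to complete transfer. The system is prepared in the ground state $\ket L$, and the pinning field is removed at $t=0$. We define
\begin{equation}
F(t)=\left|\bra Re^{-iHt}\ket L\right|^2,\qquad
t_*=\frac{\tau_*}{\epsilon},\qquad
\tau_*=\frac M2+2\sum_{l\ge0}\frac{p^l}{1+p^l}.
\end{equation}
Since $1/(1-p)\le n\le M$, we have $\tau_*\le3M$.

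\begin{theorem}\label{thm:transfer}
Under assumption \eqref{assume},
\begin{equation}\label{main}
1-F(t_*)\le C\left[M^2(1-q)^3+M\sqrt\rho\,\right].
\end{equation}
Moreover, suppose that $q\to1$, $M\sqrt\rho\to0$ and $M(1-p)^{3/2}/48\to\lambda<\infty$. Then, for every real $\nu$,
\begin{equation}\label{airy}
F\left(t_*+\frac{\nu}{\epsilon\sqrt{1-p}}\right)\longrightarrow
\left|\int_{-\infty}^{\infty}e^{i(\nu w-\lambda w^3)}\,e^{-w^2/2}\frac{dw}{\sqrt{2\pi}}\right|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\tilde T$ be obtained from $T$ by replacing $b_m$ with $\tilde b_m=(1-p^{\min(m,M+1-m)})^{1/2}$. Then $\|T-\tilde T\|\le2q^{M+1}\le2\rho$. The matrix $\tilde T$ is tridiagonal and mirror symmetric, with positive couplings. Each eigenvalue $E$ is therefore simple, and its real normalized eigenvector obeys $f_{M-m}=\sigma_Ef_m$ with $\sigma_E=\pm1$. The weights $\mu_E=f_0^2$ sum to one. By Theorem~\ref{thm:eff} and Eq.~\eqref{LR},
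\begin{equation}\label{amp}
\bra Re^{-iH\tau/\epsilon}\ket L=\sum_E\mu_E\,\sigma_E\,e^{i\tau E}+O\big(\sqrt\rho\,(1+|\tau|)\big).
\end{equation}
We will show that the weights are concentrated near $E=0$, and that there $\sigma_E$ is close to a phase linear in $E$.

\emph{Weights.} The moment $\sum_E\mu_EE^j=\bra0\tilde T^j\ket0$ is a sum, over closed paths, of products of the $\tilde b_m$. The couplings $\sqrt m$ of a harmonic oscillator give the moments of a standard Gaussian. Since $\tilde b_m^2\le m(1-p)$, we obtain
\begin{equation}\label{six}
\sum_E\mu_EE^6\le15(1-p)^3 .
\end{equation}
If $q\to1$, then $M\to\infty$ and $\tilde b_m^2/(1-p)\to m$ for each fixed $m$. All moments then converge, so $E/\sqrt{1-p}$ converges in distribution to a standard Gaussian.

\emph{Eigenvectors.} Let $|E|\le1$, and write $E=2\cos\theta$ and $u=e^{i\theta}$ with $\pi/3\le\theta\le2\pi/3$. We use the notation $(a;p)_m=\prod_{l=0}^{m-1}(1-ap^l)$. Define $c_m$ by $c_{-1}=0$, $c_0=1$ and
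\[
Ec_m=(1-p^{m+1})c_{m+1}+c_{m-1}.
\]
The eigenvalue equation gives $f_m=f_0\sqrt{(p;p)_m}\,c_m$ for $m\le\lceil M/2\rceil$. For even $M$, it gives the same formula at $m=M/2+1$, multiplied by $[(1-p^{m})/(1-p^{m-1})]^{1/2}=1+O(\rho)$.

The $c_m$ are rescaled continuous $q$-Hermite polynomials \cite{ismail}. Their generating function obeys $(1-Ez+z^2)G(z)=G(pz)$, so
\[
G(z)=\sum_{m\ge0}c_mz^m=\frac1{(uz;p)_\infty\,(z/u;p)_\infty}.
\]
This function tends to zero on the circles $|z|=p^{-k-1/2}$ as $k\to\infty$. Summing the residues of $G(z)z^{-m-1}$ at $z=u^{\pm1}p^{-l}$ gives
\begin{equation}
c_m=2\,\mathrm{Re}\left[\frac{u^m}{(p;p)_\infty(u^{-2};p)_\infty}
\sum_{l\ge0}\frac{p^{lm}}{\prod_{j=1}^l(1-p^{-j})(1-u^{-2}p^{-j})}\right].
\end{equation}
Here $|1-p^{-j}|\ge1-p$, and $|1-u^{-2}p^{-j}|\ge1$ because $\mathrm{Re}\,u^2<0$. For $m\ge M/2-1$ we have $p^m/(1-p)\le\rho$. Both the sum over $l$ and the ratio $(p;p)_m/(p;p)_\infty$ are then $1+O(\rho)$. Hence, with some $A\ne0$ independent of $m$,
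\begin{equation}\label{middle}
f_m=A\left[\cos(m\theta+\varphi)+O(\rho)\right]\quad\text{for }|m-M/2|\le1,
\end{equation}
where $\varphi=\sum_{l\ge0}\arg(1-p^lu^2)$.

\emph{Parities.} Put $\Theta=M\theta/2+\varphi$, and insert Eq.~\eqref{middle} in $f_{M/2+d}=\sigma_Ef_{M/2-d}$. If $\sigma_E=1$, take $d=1/2$ for odd $M$ and $d=1$ for even $M$. This gives $\sin\Theta\sin(d\theta)=O(\rho)$, so $\sin\Theta=O(\rho)$. If $\sigma_E=-1$, take $d=1/2$ or $d=0$, respectively. This gives $\cos\Theta\cos(d\theta)=O(\rho)$, so $\cos\Theta=O(\rho)$. In both cases
\begin{equation}\label{parity}
\sigma_E=e^{2i\Theta}+O(\rho).
\end{equation}
Now write $\theta=\pi/2-x$, so that $|x|\le\pi/6$ and $x=E/2+E^3/48+O(|E|^5)$. The function $\arg(1+p^le^{-2ix})$ is odd in $x$, and its third derivative is $O(p^l)$. It therefore equals $-2xp^l/(1+p^l)+O(p^l|x|^3)$. Summing over $l$, we find
\begin{equation}\label{phase}
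2\Theta=\frac{M\pi}2-\tau_*E-\frac M{48}E^3+O\left(M|E|^5+\frac{|E|^3}{1-p}\right).
\end{equation}

\emph{Conclusion.} Since $1/(1-p)\le M$, Eqs.~\eqref{parity} and \eqref{phase} give
\[
1-\mathrm{Re}\left(i^{-M}\sigma_Ee^{i\tau_*E}\right)\le C(M^2E^6+\rho).
\]
This also holds for $|E|>1$, because the left side never exceeds $2$. Averaging with $\mu_E$ and using Eqs.~\eqref{amp} and \eqref{six} proves Eq.~\eqref{main}.

For the limit, put $E=w\sqrt{1-p}$ and $\tau=\tau_*+\nu/\sqrt{1-p}$. Then $i^{-M}\sigma_Ee^{i\tau E}=e^{i(\nu w-\lambda w^3)}+o(1)$, uniformly for bounded $w$. Equation~\eqref{airy} follows from Eq.~\eqref{amp} and the Gaussian limit of the weights.\qed
\end{proof}

The two terms in Eq.~\eqref{main} compete, since the first needs $q$ close to one and the second needs $q^n$ small. Both can be made small even when the minority fraction vanishes.

\begin{corollary}\label{cor}
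Let $N$ be sufficiently large and $N^{2/3}\ln N\le n\le N/2$. Choose $\gud=(\guu+\gdd)/2$ and $\gdd/\guu=N^{-5/n}$. Then $t_*\le N^7$ and
\begin{equation}\label{final}
F(t_*)\ge1-C\,\frac{N^2\ln^3N}{n^3}.
\end{equation}
\end{corollary}

\begin{proof}
For later use we take $q=N^{-\kappa/n}$ with $5\le\kappa\le18$. For large $N$ we have $q\ge1/2$ and $1/n\le1-q\le\kappa\ln N/n$. Hence $\rho\le4N^{1-\kappa}$, so assumption \eqref{assume} holds and $M\sqrt\rho\le2/N$. Equation~\eqref{final} now follows from Eq.~\eqref{main}. Since $\epsilon\ge q^n/n$, we also have $t_*\le3MnN^\kappa\le N^{\kappa+2}$.\qed
\end{proof}

At a fixed minority fraction, the infidelity is $O(\ln^3\!N/N)$. The transferred object is a compact domain: by Sect.~\ref{sec:space}, only a fraction $O(1/\ln N)$ of the minority lies outside the $n$ sites next to the wall in $\ket L$ or $\ket R$.

The mechanism can be read from Eq.~\eqref{T}. Within $1/(1-p)$ sites of a wall, the hopping grows as the square root of the distance, as it does in the engineered chain of Ref.~\cite{christandl}. The packet therefore leaves the wall with a momentum spread of order $\sqrt{1-p}$, centered on the inflection point of its band. This is the condition for low dispersion used in Refs.~\cite{osborne,apollaro}, and here it is produced by the width of the domain wall. For $\lambda>0$ the right side of Eq.~\eqref{airy} is below one for every $\nu$. The scale $1-q\sim M^{-2/3}$ is thus a true crossover for this arrival peak.

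The same fidelity can be reached between the sharp orderings $\ket{s_0}=\ket{\downarrow^n\uparrow^M}$ and $\ket{s_M}=\ket{\uparrow^M\downarrow^n}$, with no local field, if the interactions are varied in time. We hold $\gdd$ fixed and maintain Eq.~\eqref{mean}. The value $q=0$ then means $\guu=\gud=\infty$, and Sect.~\ref{sec:space} remains valid there. Time is measured by $\int J\,dt$, where $J$ varies by at most a factor of two.

\begin{theorem}\label{thm:ramp}
Let $N$ and $n$ be as in Corollary~\ref{cor}. Raise $q$ linearly from $0$ to $q_*=N^{-18/n}$ in a time $t_r=N^8$, wait for the time $t_*\le N^{20}$ belonging to $q_*$, and reverse the ramp. Then $\ket{s_0}$ is taken to $\ket{s_M}$ with probability at least $1-CN^2\ln^3\!N/n^3$.
\end{theorem}

\begin{proof}
We use the adiabatic argument of Kato \cite{kato}, keeping track of the size of each term. Along the ramp, $\rho\le4N^{-17}$ and $\gamma\ge N^{-2}$. Let $\Omega(q)$ be the state $\ket0$ of Eq.~\eqref{m}, so that $\Omega(0)=\ket{s_0}$. Primes denote derivatives in $q$.

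Before normalization, $\Omega$ is a vector-valued polynomial $\omega$, with $\|\omega(z)\|^2=Z_{M,r'}(|z|)$ for complex $z$. By Eq.~\eqref{dZ}, $\|\omega(z)\|\le e\|\omega(q)\|$ when $|z-q|\le\gamma/2$. Cauchy's estimates then give
\[
\|\Omega'\|\le C\gamma^{-1},\qquad\|\Omega''\|\le C\gamma^{-2}.
\]
The vector $\Omega'$ lies in the sector $m=0$ and is orthogonal to $\Omega$. Hence $P_0\Omega'=0$ and $\|P\Omega'\|\le C\sqrt\rho/\gamma$. Next, $K\Omega=0$, $\phi_r\Omega=0$ and $\phi_{r+1}\Omega=q^{r'}\phi_n\Omega$. The identity in Eq.~\eqref{HK} thus gives $\|H\Omega\|\le2q^{n/2}$.

The operator $H_0$ is smooth in $q$ and has constant rank, so
\[
S'=-SH_0'S+S^2H_0'P+PH_0'S^2 .
\]
Since $\|H_0'\|\le Cn$, the vector $\eta=S\Omega'$ obeys $\|\eta\|\le C\gamma^{-2}$ and $\|\eta'\|\le Cn\gamma^{-3}$. The trial state $\Psi=\Omega+i\dot q\,\eta$ satisfies
\[
i\dot\Psi-H\Psi=i\dot q\,P\Omega'-\dot q^2\eta'-H\Omega-i\dot q\,V\eta .
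\]
Integrated over the ramp, the norms of the four terms are $O(N^{-13/2})$, $O(N^7/t_r)$, $O(t_rN^{-9})$ and $O(N^{-15})$. Also $\|\dot q\,\eta\|=O(N^{-4})$. Together with Eq.~\eqref{LR}, this shows that the propagator $U$ of the ramp obeys $U\ket{s_0}=\ket L+O(1/N)$. By mirror symmetry, $U\ket{s_M}=\ket R+O(1/N)$.

Because $H$ is real and symmetric, the reversed ramp has propagator $U^{\mathsf T}$. Since $\ket R$ is real, the total amplitude is
\[
\bra{s_M}U^{\mathsf T}e^{-iHt_*}U\ket{s_0}=\bra Re^{-iHt_*}\ket L+O(1/N).
\]
The proof of Corollary~\ref{cor} with $\kappa=18$ gives the claim.\qed
\end{proof}

Finally, we ask what happens away from the arithmetic mean. A detuning changes $H$ by an operator of norm at most $2|\delta|$, so the transfer survives if $|\delta|t_*\to0$. A larger detuning binds the packet to the wall. The bound state used below is of the boundary-string type known from the Bethe ansatz \cite{skorik,alba}. What we need is its overlap with $\ket L$ and its lifetime in a finite box.

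\begin{proposition}\label{prop:lock}
Let $M\ge10n$ and $\delta\ne0$, and suppose that $B=q^n(1-p-\delta)/\delta$ satisfies $|B|\le1/10$. There is a real $E_B$ with $|E_B|\le2+|\delta|$ such that, for all $t$,
\begin{equation}
\big\|\big(e^{-iHt}-e^{-iE_Bt}\big)\ket L\big\|
\le C\left[\frac{|B|}{\sqrt{1-q}}+\big(1+|E_Bt|\big)\sqrt n\,e^{-(1-q)M/7}\right].
\end{equation}
\end{proposition}

\begin{proof}
Put $v_j=(q^{n-j}+Bq^j)/(1+Bq^n)$. Then $v_n=1$ and, for $j<n$,
\begin{equation}\label{vj}
1-v_j^2=\frac{(1-p^{n-j})(1-B^2p^j)}{(1+Bq^n)^2}\ge\frac45\,(1-p^{n-j}).
\end{equation}
Let $y_0,\dots,y_{n-1}$ range over all nonnegative integers, and consider the unit vector $\Psi_B(y)=\prod_{j<n}(1-v_j^2)^{1/2}v_j^{y_j}$. The box corresponds to the region $Y=\sum_{j<n}y_j\le M$, and $\ket L$ is the normalized restriction of $\Psi_0$ to it. Summing geometric series gives
\[
\langle\Psi_0,\Psi_B\rangle=\prod_{j<n}\sqrt{1-B^2p^j}\ge1-\frac{B^2}{1-p}.
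\]

In the distribution $|\Psi_B|^2$ the $y_j$ are independent and geometric. Take $1/z=1-\frac25(1-p)$. By Eq.~\eqref{vj},
\[
\langle z^{y_j}\rangle=1+\frac{(1-1/z)v_j^2}{1/z-v_j^2}
\le1+\frac{1-p}{1-p^{n-j}}\le\left(1+\frac1{n-j}\right)e^{1-p}.
\]
The last step uses $(1-p)/(1-p^k)\le1-p+1/k$. By Markov's inequality and $n\le M/10$, the probability of $Y\ge M$ is at most $\beta=(n+1)e^{-3(1-p)M/10}$. This also holds for $B=0$. The restriction $\psi$ of $\Psi_B$ to the box therefore satisfies
\[
\big\|\ket L-\psi\big\|\le\frac{\sqrt2\,|B|}{\sqrt{1-p}}+3\sqrt\beta .
\]

We have $(1+q^2)v_j=q(v_{j-1}+v_{j+1})$ for $0<j<n$, and the choice of $B$ gives $(q^2+\delta)v_0=qv_1$. Since $\phi_j\psi=v_j\phi_n\psi$, Eq.~\eqref{H} yields $H\psi=E_B\chi_n\psi$ with $E_B=q^2+\delta-qv_{n-1}$. The operator $1-\chi_n$ projects on $Y=M$, so $\|(H-E_B)\psi\|\le|E_B|\sqrt\beta$. Duhamel's estimate gives the result.\qed
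\end{proof}

As an example, take $q$ and $n$ as in Corollary~\ref{cor}, with $n/N\to0$. For any bounded detuning with $|\delta|\ge q^n=N^{-5}$ we have $|B|\le q^n+2(1-q)$, and $(1-q)M/\ln N\to\infty$. The packet then stays at the left wall, with probability tending to one, for all times polynomial in $N$. For $|\delta|\ll N^{-7}$ it is transferred as in Corollary~\ref{cor}.

\section{Conclusions}\label{conc}

We have traced the motion of the minority packet to a simple relation between the couplings, $2\gud=\guu+\gdd$. Under this condition a large packet obeys an explicit hopping model. When the intraspecies couplings are close to each other, the walls launch and stop it almost without dispersion. The entire minority population then crosses a flat box with fidelity tending to one, provided that $n\gg N^{2/3}\ln N$. With a global ramp of the interactions, this also holds between sharply ordered states.

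The results are asymptotic, and we have not optimized the constants or the powers of $N$ in the transfer times, which are large. They concern the spin chain \eqref{HS}, so for the continuum gas the limit of strong repulsion is to be taken first. We have not shown that $n\gg N^{2/3}\ln N$ is necessary for every protocol. It would be useful to extend the analysis to moderate values of $q^n$, where the packet moves much faster and the tuning is less delicate.

\end{document}
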